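\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sbs}{\subset}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Dugundji space which is not supercompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:}
Primary: 54D30. Secondary: 54B35, 54C15, 54C55, 54F15.}


\keywords{Supercompact space, Dugundji space, open map, retract,
absolute retract, Valdivia compact space}

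\begin{abstract}
A compact space is {\em supercompact} if it has a subbase for the closed
sets in which every pairwise intersecting subfamily has a common point.
Compact metric spaces and compact groups are supercompact, and both are
Dugundji spaces. We construct a Dugundji continuum of weight $\omega_1$
which is not supercompact. We show that every Dugundji space is a retract
of a supercompact space, and deduce that supercompactness is not preserved
by retractions. We also prove that every compact absolute retract, of any
weight, is supercompact.
\end{abstract}

\maketitle

\section{Introduction}

A family of non-empty sets is {\em linked} if any two of its members meet.
A family of sets is {\em binary} if each of its linked subfamilies has a
common point. A compact space is {\em supercompact} \cite{dG} if it has a
binary subbase for the closed sets. (All spaces are Hausdorff and all maps
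are continuous.) Products of supercompact spaces are supercompact, and so
are compact metric spaces \cite{SS}. The first compact spaces without this
property were found by Bell \cite{B1}. Supercompactness does not pass to
continuous images \cite{MvM} or to closed $G_\delta$-subsets \cite{B2}, and
it can fail even for a dyadic space, that is, for a continuous image of a
Cantor cube \cite{B3}. On the other hand, every compact group is
supercompact. This theorem is due to Mills; a proof was published by
Kubi\'s and Turek \cite{KT}.

Between compact groups and dyadic spaces lies Pe\l czy\'nski's class of
{\em Dugundji spaces} \cite{P}, see \cite{U}. It contains all compact metric
spaces and all retracts of Tikhonov cubes. We use its description given by
Haydon \cite{H}. Put $I=[0,1]$ and $Q=I^\omega$. An inverse sequence
$\{X_\alpha;p_\alpha^\beta\}$ of compact spaces is {\em continuous} if its
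terms at limit ordinals are the limits of the preceding terms. A compact
space of infinite weight $\tau$ is Dugundji if and only if it is the limit
of a continuous sequence of length $\tau$ in which $X_0$ is metrizable,
$X_{\alpha+1}$ is a closed subset of $X_\alpha\times Q$, and the projection
$X_{\alpha+1}\to X_\alpha$ is open and onto.

How closely such a space resembles a product depends on its dimension. A
$0$-dimensional Dugundji space is {\em Valdivia compact} \cite{KM}: it is
the closure in a Tikhonov cube of a set of points with countable supports.
It is also supercompact, since it can be built by repeatedly doubling clopen
sets \cite{Ko} (compare Proposition~\ref{partial} below). Kubi\'s and
Uspenskij \cite{KU} showed that a compact connected group need not be
Valdivia compact. Their example, being a group, is still supercompact. Is
every Dugundji space supercompact? This is the natural question left by the
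theorems of Bell and Mills, see \cite{KT}. An older question, from the early
work on the subject (see \cite{vM, vDvM}), is whether every retract of a
supercompact space is supercompact. As far as we know, neither has been
settled. We show that the answer to both is no, and that a single space
serves for both.

The space is the limit of an $\omega_1$-sequence of metric continua with
open bonding maps. If such a limit has a binary subbase, then the fibers of
some projection are intersections of members of the subbase. This forces the
projection to be open on each member of the subbase. Consequently, the
domain of one of the bonding maps splits into finitely many small closed
pieces, each mapped openly onto its image. In Section~2 we write down open
maps that do not split in this way. The resulting space has weight
$\omega_1$, which is the least possible. It can be made Valdivia compact, or
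else homogeneous and one-dimensional.

The obstruction disappears if at each step we attach countably many clopen
pieces that supply the missing intersections. Since the bonding maps are
open, these pieces can be retracted back. In Section~3 we prove in this way
that {\em every} Dugundji space is a retract of a supercompact space.

One may ask whether a counterexample can be found among the retracts of
Tikhonov cubes, the compact {\em absolute retracts}. It cannot: in Section~4
we prove that all of them are supercompact. The proof adapts Shchepin's
method of characterizing Tikhonov cubes \cite{Sh1, Sh2} to spaces whose
points have different characters. In Sections~3 and~4 we extend binary
subbases along inverse sequences, as was done for groups in \cite{KT}.

We do not know whether $X$ must be supercompact if $X\times Y$ is
supercompact for some non-empty $Y$. Nor do we know whether a retract of a
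$0$-dimensional supercompact space is supercompact.

\section{Proof of the main theorem}

\begin{thm}[Main Theorem]
There exists a Dugundji continuum of weight $\omega_1$ which is not
supercompact.
\label{main}
\end{thm}

We begin with some remarks on subbases. A binary family remains binary when
we add the whole space and all intersections of its members. From now on a
{\em binary subbase} is a binary subbase for the closed sets to which these
sets have been added. By compactness, a family of closed sets is binary as
soon as its finite linked subfamilies have common points. We use two more
facts about a compact space $X$.

\begin{enumerate}
\item[(S1)] If $\sS$ is a binary subbase of $X$, then every open cover of
$X$ is refined by a finite cover consisting of members of $\sS$.
\item[(S2)] A family $\sS$ of closed sets is a subbase if any two distinct
points are {\em screened} by it, that is, if $X$ has a finite cover by
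members of $\sS$ none of which contains both points.
\end{enumerate}

For (S1), shrink a finite subcover to a closed cover, and note that a closed
set and any neighborhood of it have a finite union of members of $\sS$
between them. For (S2), note that the topology generated by $\sS$ is
Hausdorff and coarser than that of $X$.

\begin{prop}
Let $\sS$ be a binary subbase of a compact space $X$, and let $p:X\to Z$ be
an open map all of whose fibers belong to $\sS$. Then the map $p:A\to p(A)$
is open for every $A\in\sS$.
\label{open}
\end{prop}

\begin{proof}
Let $x\in A$, and let $U$ be an open neighborhood of $x$ in $X$. Take a
finite cover by members of $\sS$ which refines $\{U,X\setminus\{x\}\}$. The
members containing $x$ lie in $U$ and cover an open neighborhood $V$ of $x$.
If $z\in p(V)\cap p(A)$, then $p^{-1}(z)$ meets one of these members, say
$B$. The family $\{A,B,p^{-1}(z)\}$ is linked, so it has a common point.
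Hence $z\in p(A\cap U)$. Thus $p(A\cap U)$ contains $p(V)\cap p(A)$, which
is a neighborhood of $p(x)$ in $p(A)$.
\end{proof}

Call a map $f:Y\to Z$ between compact metric spaces {\em tame} if for every
$\varepsilon>0$ the space $Y$ is the union of finitely many closed sets $A$
of diameter $<\varepsilon$ such that $f:A\to f(A)$ is open.

\begin{prop}
Let $X$ be the limit of a continuous inverse sequence
$\{X_\alpha;p_\alpha^\beta:\alpha<\beta<\omega_1\}$ of compact metric spaces
in which all the maps $p_\alpha^{\alpha+1}$ are open and onto. If $X$ is
supercompact, then $p_\delta^{\delta+1}$ is tame for some $\delta$.
\label{criterion}
\end{prop}

\begin{proof}
All the projections $p_\alpha:X\to X_\alpha$ are open and onto. Let $\sS$ be
a binary subbase of $X$. For $\alpha<\omega_1$ and $n\ge1$ use (S1) to
choose a finite cover $\sC_{\alpha,n}\sbs\sS$ of $X$ such that
$\diam p_\alpha(C)<1/n$ for all $C\in\sC_{\alpha,n}$. Fix a countable base
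of non-empty open sets in each $X_\gamma$.

If $V$ is a basic set of $X_\gamma$, then some member $C$ of the finite
closed cover $\sC_{\alpha,n}$ has an interior point in $p_\gamma^{-1}(V)$.
Hence there are $\beta<\omega_1$ and a non-empty open set $V'\sbs X_\beta$
with
$$
p_\beta^{-1}(V')\sbs C\cap p_\gamma^{-1}(V).
$$
Choose a limit ordinal $\delta<\omega_1$ such that for all
$\alpha,\gamma<\delta$, all $n$ and all $V$ such a $\beta$ can be found
below $\delta$.

Fix $\alpha<\delta$ and $n$. For $C\in\sC_{\alpha,n}$ let $G_C$ be the
largest open subset of $X_\delta$ with $p_\delta^{-1}(G_C)\sbs C$. By the
choice of $\delta$ and the continuity of the sequence, the union of the sets
$G_C$ is dense in $X_\delta$. So their closures cover $X_\delta$. Since
$p_\delta$ is open,
$$
p_\delta^{-1}\bigl(\overline{G_C}\bigr)=\overline{p_\delta^{-1}(G_C)}\sbs C.
$$
Thus every fiber $p_\delta^{-1}(z)$ is contained in some member of
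$\sC_{\alpha,n}$. Choose such a member for every $\alpha<\delta$ and every
$n$. A point $x$ lying in all the chosen sets satisfies
$p_\alpha(x)=p^\delta_\alpha(z)$ for all $\alpha<\delta$, and so
$p_\delta(x)=z$. Therefore all fibers of $p_\delta$ belong to $\sS$.

By Proposition~\ref{open}, $p_\delta$ maps each $C\in\sC_{\delta+1,n}$
openly onto its image. It follows that $p_\delta^{\delta+1}$ maps
$p_{\delta+1}(C)$ openly onto its image. The sets $p_{\delta+1}(C)$ are
closed, have diameter $<1/n$, and cover $X_{\delta+1}$.
\end{proof}

To find maps that are not tame we use a classical observation of Whyburn:

\begin{enumerate}
\item[(W)] If $f$ maps a compact space $A$ openly onto $f(A)$, then every
continuum $L\sbs f(A)$ is the image of a continuum in $A$.
\end{enumerate}

Indeed, $A\cap f^{-1}(L)$ is mapped openly onto $L$. Hence so is each of its
non-empty clopen subsets, and by compactness each of its components is
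mapped onto $L$.

\begin{prop}
For every non-degenerate metric continuum $Z$ there exist a metric continuum
$Y$ and an open onto map $f:Y\to Z$ which is not tame.
\label{zigzag}
\end{prop}

\begin{proof}
Every non-empty open subset of $Z$ contains a non-degenerate continuum.
Choose such continua $L_0,L_1,\dots$ so that every non-empty open set
contains one of them. By the Baire theorem in $C(Z)$, there is a map
$\psi:Z\to\R$ which is not constant on any $L_k$.

Put $\rho(t)=\dist(t,2\Z)$. This function maps $\R$ into $I$, and maps every
closed interval of length at least $2$ onto $I$. Let
$$
Y=\bigl\{(z,s)\in Z\times I^\omega:\
s_n=\rho\bigl(3s_{n+1}+10^n\psi(z)\bigr)\text{ for all }n\ge0\bigr\},
$$
and let $f(z,s)=z$. For fixed $z$ and $n$ the function
$t\mapsto\rho(3t+10^n\psi(z))$ maps $I$ onto $I$. So $Y$ is the limit of an
inverse sequence of copies of $Z\times I$ whose bonding maps are onto and
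preserve the first coordinate. It follows that $Y$ is a continuum and that
$f$ is open and onto.

Suppose that $K\sbs Y$ is a continuum and that the interval $\psi f(K)$ has
length $5\cdot10^{-n}$ for some $n\ge0$. We claim that the coordinate $s_0$
maps $K$ onto $I$. On $K$ the function $10^n\psi f$ has oscillation $5$, and
$3s_{n+1}$ has oscillation at most $3$. The range of their sum is therefore
an interval of length at least $2$, and $s_n(K)=I$. Now let $k<n$, and
assume that $s_{k+1}(K)=I$. Then $3s_{k+1}$ has oscillation $3$ on $K$,
while $10^k\psi f$ has oscillation at most $1/2$. Hence $s_k(K)=I$. The
claim follows by downward induction.

If $f$ were tame, then $Y$ would be the union of finitely many closed sets
$A$ such that $s_0(A)\ne I$ and $f:A\to f(A)$ is open. One of the sets
$f(A)$ has non-empty interior, so it contains some $L_k$. The hyperspace of
subcontinua of $L_k$ is connected \cite{IN}, and $\diam\psi(L)$ depends
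continuously on $L$. Hence for large $n$ there is a continuum $L\sbs L_k$
with $\diam\psi(L)=5\cdot10^{-n}$. By (W) there is a continuum $K\sbs A$
with $f(K)=L$. Then $s_0(K)=I$, a contradiction.
\end{proof}

{\it Proof of Theorem~\ref{main}.}
Put $X_0=I$. Given $X_\alpha$, let $X_{\alpha+1}\to X_\alpha$ be the map
provided by Proposition~\ref{zigzag}. At countable limit ordinals take
inverse limits. Every $X_\alpha$, $\alpha<\omega_1$, is a non-degenerate
metric continuum. The limit $X$ of this sequence is a continuum of weight
$\omega_1$, and it is Dugundji by Haydon's theorem. By
Proposition~\ref{criterion}, it is not supercompact. \qed

\begin{corol}
The continuum in Theorem~\ref{main} can be chosen Valdivia compact. It can
also be chosen homogeneous and one-dimensional.
\end{corol}

\begin{proof}
For the first assertion, replace $Y$ in Proposition~\ref{zigzag} by the
fiberwise cone
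$$
Y'=\{(z,t,ts):(z,s)\in Y,\ t\in I\}.
$$
This is a continuum. Its projection onto $Z$ is open and has the section
$z\mapsto(z,0,0)$. The projection is not tame. Indeed, suppose that $Y'$ is
covered by finitely many small closed sets, each mapped openly onto its
image in $Z$. Those that meet the level $t=1$ lie in the part $t\ge1/2$, and
their images under $(z,t,ts)\mapsto(z,s)$ form a cover of $Y$ of the same
kind. We thus obtain a sequence as above whose bonding maps are retractions.
Its limit is Valdivia compact by \cite[Corollary~4.3]{KM}.

For the second assertion we use a theorem of Lewis \cite{L}. For every
one-dimensional metric continuum $Z$ there are a one-dimensional metric
continuum $Y$ and an open onto map $f:Y\to Z$ with the following properties.
The fibers are pseudo-arcs. A continuum that meets two fibers contains every
fiber it meets. If $h$ is a homeomorphism of $Z$ and $hf(x)=f(y)$, then $h$
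lifts to a homeomorphism of $Y$ sending $x$ to $y$.

Since $f$ is open, the diameters of its fibers are bounded away from zero.
So no small continuum has a non-degenerate image, and (W) shows as before
that $f$ is not tame. Start with a circle and iterate this construction
$\omega_1$ times (towers of this kind go back to Smith \cite{Sm}). The limit
is a one-dimensional Dugundji continuum which is not supercompact. Given two
of its points, we lift a rotation of the circle step by step, and obtain a
homeomorphism sending one point to the other.
\end{proof}

\section{Retracts of supercompact spaces}

\begin{thm}
Every Dugundji space is a retract of a supercompact space of the same
weight.
\label{retract}
\end{thm}

Let $p:Y\to Z$ be an onto map between compact spaces, and let $\sS$ be a
binary subbase of $Z$. We say that a binary subbase $\sT$ of $Y$ {\em lies
over} $\sS$ if $p^{-1}(F)\in\sT$ for all $F\in\sS$.

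\begin{prop}
Let $X$ be the limit of a well-ordered inverse sequence of compact spaces
$X_\alpha$ with onto bonding maps. Suppose that each $X_\alpha$ has a binary
subbase $\sS_\alpha$, and that $\sS_\beta$ lies over $\sS_\alpha$ whenever
$\alpha<\beta$. Then $X$ has a binary subbase lying over every $\sS_\alpha$.
\label{limit}
\end{prop}

\begin{proof}
The preimages in $X$ of the members of all the families $\sS_\alpha$ form a
subbase. Any finitely many of them come from a single $\sS_\alpha$. Since
$X\to X_\alpha$ is onto, they have a common point if they are linked.
\end{proof}

In the next two propositions $Z$ is a non-empty compact space with a binary
subbase $\sS$, and $Y$ is a closed subset of $Z\times Q$ whose projection
$g:Y\to Z$ is open and onto. We fix a metric $d\le1$ on $Q$. The first
proposition is a form of Michael's $0$-dimensional selection argument.

\begin{prop}
There exist a tree $T$ of finite sequences with finite levels, sets
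$F_t\in\sS$ and non-empty closed sets $D_t\sbs Q$ \textup($t\in T$\textup)
such that:
\begin{enumerate}
\item[(a)] $F_\emptyset=Z$, $D_\emptyset=Q$, the sets $F_t$ and $D_t$
decrease as $t$ is extended, and $\diam D_t\le12\cdot2^{-|t|}$;
\item[(b)] for every $n$ the sets $F_t\times D_t$ with $|t|=n$ cover $Y$;
\item[(c)] every point of $F_t$ lies in $F_u$ for some immediate successor
$u$ of $t$;
\item[(d)] if $\sigma$ is an infinite branch, $q_\sigma$ is the only point
of $\bigcap_nD_{\sigma|n}$, and $z\in\bigcap_nF_{\sigma|n}$, then
$(z,q_\sigma)\in Y$.
\end{enumerate}
\label{tree}
\end{prop}

\begin{proof}
Since $g$ is open and closed, the set $Y_z=\{q:(z,q)\in Y\}$ depends
continuously on $z$ in the Hausdorff metric. For $n\ge1$ use (S1) to choose
a finite cover $\sF_n\sbs\sS$ of $Z$ such that $Y_z$ and $Y_{z'}$ are at
distance at most $2^{-n}$ whenever $z$ and $z'$ lie in the same member.
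Choose also a finite $2^{-n}$-net $N_n$ in $Q$. Call a pair
$(F,q)\in\sF_n\times N_n$ {\em good} if $\dist(q,Y_z)\le2^{-n}$ for some
$z\in F$. In that case $\dist(q,Y_z)\le2\cdot2^{-n}$ for all $z\in F$.

Let $T$ consist of the sequences $t=((F_1,q_1),\dots,(F_n,q_n))$ of good
pairs $(F_k,q_k)\in\sF_k\times N_k$ such that
$d(q_k,q_{k+1})\le3\cdot2^{-k}$ for $1\le k<n$. For $n\ge1$ put
$F_t=F_1\cap\dots\cap F_n$, and let $D_t$ be the closed ball of radius
$6\cdot2^{-n}$ about $q_n$. Then (a) holds.

Given $(z,q)\in Y$, choose $F_k\ni z$ and choose $q_k$ within $2^{-k}$ of
$q$. This proves (b), and also (c) for $t=\emptyset$. If $|t|=n\ge1$ and
$z\in F_t$, pick $q\in Y_z$ within $2\cdot2^{-n}$ of $q_n$. Extend $t$ by a
pair $(F_{n+1},q_{n+1})$ with $z\in F_{n+1}$ and
$d(q,q_{n+1})\le2^{-n-1}$. This proves (c). In (d) we have
$q_n\to q_\sigma$ and $\dist(q_n,Y_z)\to0$, so $q_\sigma\in Y_z$.
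\end{proof}

\begin{prop}
There exist a compact metric space $K$, a point $\infty\in K$, and a closed
set $W\sbs Y\times K$ containing $Y\times\{\infty\}$, such that $W$ has a
binary subbase lying over $\sS$ with respect to the projection $p:W\to Z$.
\label{attach}
\end{prop}

\begin{proof}
Take $T$, $F_t$ and $D_t$ from Proposition~\ref{tree}. Let $[T]$ be the
compact metric space of infinite branches of $T$. The map
$\sigma\mapsto q_\sigma$ is continuous on $[T]$.

Call a non-empty finite set $a\sbs T$ a {\em cluster} if it is closed under
taking initial segments and the family $\{D_t:t\in a\}$ is linked. For each
cluster $a$ fix an element $t_a\in a$ of maximal length, and put
$F_a=\bigcap_{t\in a}F_t\in\sS$. For each $n$ only finitely many clusters
have $|t_a|\le n$. Let $\sA$ be the countable discrete set of all clusters,
and let $K=(\sA\times[T])\cup\{\infty\}$ be the one-point compactification.
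For $a\in\sA$ and $u\in T$ extending $t_a$ put
$$
P_{a,u}=\Bigl\{\bigl((z,q_\sigma),(a,\sigma)\bigr):\
\sigma\in[T]\text{ extends }u,\ z\in F_a\cap\bigcap_nF_{\sigma|n}\Bigr\},
$$
and write $P_a$ for $P_{a,t_a}$. By (d), these are compact subsets of
$Y\times K$. By (c),
\begin{equation}
p(P_{a,u})=F_a\cap F_u\in\sS,\qquad p(P_a)=F_a.
\label{e1}
\end{equation}
The set $W=(Y\times\{\infty\})\cup\bigcup_{a}P_a$ is closed in $Y\times K$.
For $t\in T$ put
$$
A_t=\bigl((Y\cap(F_t\times D_t))\times\{\infty\}\bigr)\cup
\bigcup\{P_a:a\in\sA,\ t\in a\}.
$$

Each $A_t$ is closed. Indeed, suppose that $((z,q),\infty)$ lies in the
closure of the union of the sets $P_a$ with $t\in a$. Then for every $n$ it
lies in the closure of the union of those with $|t_a|\ge n$. A point of such
a set has its $Z$-coordinate in $F_t$. Its $Q$-coordinate lies in $D_{t_a}$,
which meets $D_t$ and has diameter at most $12\cdot2^{-n}$. Hence
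$z\in F_t$ and $q\in D_t$.

Note that $A_\emptyset=W$, that $p(A_t)\sbs F_t$, and that $A_t$ either
contains or misses each $P_a$. Moreover, if $A_s$ meets $A_t$, then $D_s$
meets $D_t$. Let $\sT$ consist of all the sets $p^{-1}(F)$ with $F\in\sS$,
all the sets $A_t$, and all the sets $P_{a,u}$.

{\em The family $\sT$ is binary.} Consider a finite linked subfamily, with
members $p^{-1}(F^i)$, $A_{t_j}$, and possibly some sets $P_{a,u}$. We may
assume that $A_\emptyset$ is among its members.

Suppose first that sets $P_{a,u}$ occur. They have the same $a$ and are
nested. The smallest of them, $P$, is contained in every $A_{t_j}$. The sets
$F^i$ and $p(P)$ form a linked subfamily of $\sS$ by \eqref{e1}, so they
have a common point $z$. Any point of $P$ over $z$ lies in all members of
the subfamily.

Suppose now that no set $P_{a,u}$ occurs. The sets $D_{t_j}$ are linked, so
by (a) the initial segments of the nodes $t_j$ form a cluster $a$. The sets
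$F^i$ and $F_{t_j}$ are linked, so they have a common point $z$, and
$z\in F_a$. By \eqref{e1} there is a point of $P_a$ over $z$. It lies in all
members of the subfamily.

{\em The family $\sT$ is a subbase.} We verify (S2). Points with different
images in $Z$ are screened by sets $p^{-1}(F)$. Let $w\ne w'$ and
$p(w)=p(w')$. For $n\ge1$ consider the finite family
$$
\sT_n=\{A_t:|t|=n\}\cup\{P_{a,u}:|t_a|<n,\ |u|=n\}.
$$
It covers $W$, by (b) and because $P_a\sbs A_{t_a|n}$ when $|t_a|\ge n$. If
both points lie in $Y\times\{\infty\}$, then their $Q$-coordinates differ,
and $\sT_n$ screens them for large $n$. Otherwise we may assume that $w$ has
$K$-coordinate $(a,\sigma)$. For $n>|t_a|$ the only member of $\sT_n$
containing $w$ is $P_{a,\sigma|n}$. If $w'$ belonged to all these sets, it
would have the same coordinates as $w$ in $K$, $Q$ and $Z$. So again some
$\sT_n$ screens $w$ and $w'$.
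\end{proof}

{\it Proof of Theorem~\ref{retract}.}
Let $X$ be a Dugundji space of infinite weight $\tau$, and let
$\{X_\alpha:\alpha<\tau\}$ be a sequence as in Haydon's theorem. Put
$X_\tau=X$. We construct a continuous inverse sequence
$\{W_\alpha:\alpha\le\tau\}$ with onto bonding maps, and binary subbases
$\sS_\alpha$ of $W_\alpha$ lying over one another. We also construct maps
$i_\alpha:X_\alpha\to W_\alpha$ and $r_\alpha:W_\alpha\to X_\alpha$ which
commute with the bonding maps and satisfy $r_\alpha i_\alpha=\id$.

Take $W_0=X_0$, which is supercompact by \cite{SS}. At limit ordinals take
the limits of the spaces and maps, and use Proposition~\ref{limit}. Given
$W_\alpha$, put
$$
Y=\{(w,q)\in W_\alpha\times Q:(r_\alpha(w),q)\in X_{\alpha+1}\}.
$$
The projection $Y\to W_\alpha$ is a pullback of
$X_{\alpha+1}\to X_\alpha$, so it is open and onto. Let
$W_{\alpha+1}\sbs Y\times K$ and $\sS_{\alpha+1}$ be given by
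Proposition~\ref{attach}, and set
$$
i_{\alpha+1}(x,q)=\bigl((i_\alpha(x),q),\infty\bigr),\qquad
r_{\alpha+1}\bigl((w,q),k\bigr)=(r_\alpha(w),q).
$$
These maps have the required properties. The space $W_\tau$ is supercompact,
has weight $\tau$, and retracts onto the copy $i_\tau(X)$ of $X$. \qed

\medskip

Theorems~\ref{main} and~\ref{retract} together give the following.

\begin{corol}
There exists a supercompact space of weight $\omega_1$ with a retract which
is not supercompact.
\end{corol}

\section{Absolute retracts}

\begin{thm}
Every retract of a Tikhonov cube is supercompact.
\label{AR}
\end{thm}

An onto map $p:Y\to Z$ between compact spaces is a {\em partial product with
fiber} $K$ if there is an open set $U\sbs Z$ such that $p$ is one-to-one
over $Z\setminus U$ and is homeomorphic over $U$ to the projection
$U\times K\to U$. We shall build every retract of a cube from a metrizable
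space by a continuous sequence of partial products with fiber $Q$.

\begin{prop}
If $p:Y\to Z$ is a partial product with a supercompact fiber $K$, then over
every binary subbase $\sS$ of $Z$ there lies a binary subbase of $Y$.
\label{partial}
\end{prop}

\begin{proof}
Identify $p^{-1}(U)$ with $U\times K$, and let $\sK$ be a binary subbase of
$K$. Consider the sets $p^{-1}(F)$ with $F\in\sS$, together with the sets
$F\times G$ with $F\in\sS$, $F\sbs U$ and $G\in\sK$. In a linked subfamily
the sets $F$ have a common point, and so do the sets $G$. Hence the family
is binary.

Points of different fibers are screened by sets $p^{-1}(F)$. For two points
over the same $z\in U$, take a finite cover of $Z$ by sets $F\in\sS$ which
refines $\{U,Z\setminus\{z\}\}$. If $z\notin F$, use $p^{-1}(F)$. If
$z\in F$, use the sets $F\times G$, where $G$ runs through a cover of $K$
screening the two points. Now (S2) applies.
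\end{proof}

We need two results on the Hilbert cube. The first is a special case of the
theorem of Toru\'nczyk and West \cite{TW}.

\begin{enumerate}
\item[(Q1)] Let $B$ be a metrizable cube, and let $Y\sbs B\times Q$ be the
image of a retraction which preserves the $B$-coordinate. Suppose that
arbitrarily close to $\id_Y$ there are two maps $Y\to Y$ which preserve the
$B$-coordinate and have disjoint images. Then $Y\to B$ is a trivial bundle
with fiber $Q$.
\item[(Q2)] A locally trivial bundle with fiber $Q$ over a metrizable space
is trivial.
\end{enumerate}

The second holds because the homeomorphism group of $Q$ is contractible
\cite{R}, so that the associated principal bundle has a section \cite{D}.

Fix an uncountable cardinal $\kappa$ and a retraction $r:I^\kappa\to X$.
Following Shchepin \cite{Sh2}, call a set $S\sbs\kappa$ {\em admissible} if
$r(x)|S$ depends only on $x|S$. Unions and finite intersections of
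admissible sets are admissible. Every countable set lies in a countable
admissible set, since a real function on $I^\kappa$ depends on countably
many coordinates. For admissible $S$ put $X_S=\{x|S:x\in X\}$. Then $r$
induces a retraction $r_S:I^S\to X_S$. For admissible sets $S$ and $T$ we
have:

\begin{enumerate}
\item[(A1)] If $S\sbs T$, then $r_T$ retracts $X_S\times I^{T\setminus S}$
onto $X_T$ and preserves the $S$-coordinates. In particular, the projection
$X_T\to X_S$ has a section through every point of $X_T$.
\item[(A2)] A point $x\in I^{S\cup T}$ belongs to $X_{S\cup T}$ if and only
if $x|S\in X_S$ and $x|T\in X_T$. Thus $X_{S\cup T}\to X_T$ is a pullback of
$X_S\to X_{S\cap T}$.
\end{enumerate}

For (A2), note that both conditions say that $r_{S\cup T}(x)=x$.

A {\em box} is a product of intervals with rational endpoints, all but
finitely many of which equal $I$. The indices of the others form its
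{\em support}. A box with support in $S$ is also regarded as a subset of
$I^S$. A {\em model} is an elementary submodel of $H(\theta)$ containing
$r$, where $\theta$ is a fixed large regular cardinal. If $M$ is a model,
then $M\cap\kappa$ is admissible, being a union of countable admissible sets
that belong to $M$.

In the next two propositions $M$ is a model of cardinality $\lambda$ with
$\lambda\sbs M$, we write $S=M\cap\kappa$, and $T\supset S$ is an admissible
set with $|T|\le\lambda$.

\begin{prop}
Let $C\sbs X_T$ be compact. Suppose that for every $u\in C$ the fiber of
$X\to X_S$ over $u|S$ has more than one point. Then $X\to X_T$ has two
sections which differ at every point of $C$.
\label{split}
\end{prop}

\begin{proof}
Let $O$ be an open box. Call an admissible set $R$ containing the support of
$O$ {\em rigid over} $O$ if $X\to X_R$ does not have two sections which
differ at every point of $O\cap X_R$. If $R$ is rigid over $O$, then so is
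every admissible $R'\supset R$. Indeed, two sections defined on $X_{R'}$ can
be composed with a section of $X_{R'}\to X_R$.

Let $u\in C$. By (A1), two sections of $X\to X_S$ differ at $u|S$, and hence
near $u|S$. So there is an open box $O\ni u$ with support in $S$ over which
$S$ is not rigid. We claim that no set of cardinality at most $\lambda$ is
rigid over $O$. Suppose otherwise. Since $O\in M$, the model $M$ contains a
set $R$ which is rigid over $O$ and has the least possible cardinality. Then
$|R|\le\lambda$ and $\lambda\sbs M$, so $R\sbs S$. This makes $S$ rigid over
$O$, a contradiction.

Cover $C$ by finitely many such boxes $O_1,\dots,O_k$, and put $T_0=T$.
Suppose that an admissible set $T_{i-1}\supset T$ of cardinality at most
$\lambda$ has been chosen. Two sections of $X\to X_{T_{i-1}}$ differ at
every point of $O_i\cap X_{T_{i-1}}$. This set is $\sigma$-compact, so
countably many coordinates suffice to distinguish them. We obtain an
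admissible set $T_i\supset T_{i-1}$ of cardinality at most $\lambda$, and
sections $a_i,b_i$ of $X_{T_i}\to X_{T_{i-1}}$ which differ at every point
of $O_i\cap X_{T_{i-1}}$.

Let $c$ be a section of $X\to X_{T_k}$. Then $ca_k\cdots a_1$ and
$cb_k\cdots b_1$ are as required. For if $u\in C\cap O_i$, then either the
two values at $u$ already differ on $T_{i-1}$, or they have a common
restriction to $T_{i-1}$. That restriction lies in $O_i$, and then the
values differ on $T_i$.
\end{proof}

\begin{prop}
Let $N$ be a countable model with $T\in N$, and put $E=N\cap\kappa$. Then
$X_{T\cup E}\to X_T$ is a partial product with fiber $Q$.
\label{step}
\end{prop}

\begin{proof}
Put $D=E\cap T$, and let $f:X_E\to X_D$ be the projection. Let $U\sbs X_D$
be the set of points whose fiber has more than one element. It is open by
(A1). In view of (A2) and (Q2), it suffices to show that over $U$ the map
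$f$ is a locally trivial bundle with fiber $Q$. Fix a metric on $X_E$.

Let $C\sbs U$ be compact and let $\varepsilon>0$. We first construct maps
$g,h:X_E\to X_E$, $\varepsilon$-close to the identity, such that $fg=fh=f$
and the images of $f^{-1}(C)$ under $g$ and $h$ are disjoint.

Choose a finite union $G$ of closed boxes with supports in $D$ such that
$C\sbs G\cap X_D\sbs U$. Choose a countable admissible set $E_0\in N$ such
that any two points of $X_E$ which agree on $E_0$ are $\varepsilon$-close.
Then $E_0\sbs E$. Put $T'=T\cup E_0$ and $D'=D\cup E_0$. Both $G$ and $T'$
belong to $N$.

If $u\in G\cap X_{T'}$, then $u|D\in U$. By (A2), the fiber of $X\to X_T$
over $u|T$ has more than one point. The same is then true of the fiber of
$X\to X_S$ over $u|S$. Apply Proposition~\ref{split} with $T'$ in place of
$T$. By compactness, we get sections $a,b$ of $X\to X_{T'}$ and a finite set
$J\sbs\kappa$ such that
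\begin{equation}
a(u)|J\ne b(u)|J\qquad\text{for all }u\in G\cap X_{T'}.
\label{e2}
\end{equation}
By elementarity we may take $a,b,J\in N$, and then $J\sbs E$. Let $c$ be a
section of $X_{T'}\to X_{D'}$, and put
$$
g(y)=a\bigl(c(y|D')\bigr)|E,\qquad h(y)=b\bigl(c(y|D')\bigr)|E.
$$
These maps preserve the coordinates in $D'$. So they are $\varepsilon$-close
to the identity, and $fg=fh=f$. Suppose that $g(y)=h(y')$ with $f(y)\in C$.
Then $y|D'=y'|D'$, and the point $u=c(y|D')$ violates \eqref{e2}. Thus $g$
and $h$ are as required.

Now let $w\in U$. Choose a closed box $B\sbs I^D$ which is a neighborhood of
$w$ and satisfies $r_D(B)\sbs U$. Put
$$
Y=\{(x,y)\in B\times X_E:r_D(x)=f(y)\}.
$$
By (A1), $Y$ is a fiberwise retract of $B\times I^{E\setminus D}$, and hence
of $B\times Q$. Take $g$ and $h$ as above for $C=r_D(B)$. The maps
$(x,y)\mapsto(x,g(y))$ and $(x,y)\mapsto(x,h(y))$ verify the hypothesis of
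(Q1). So $Y\to B$ is a trivial bundle with fiber $Q$. Over the neighborhood
$B\cap X_D$ of $w$ this bundle coincides with $f$.
\end{proof}

{\it Proof of Theorem~\ref{AR}.}
Every retract of a Tikhonov cube is a retract of an uncountable power of
$I$, so we may use the notation above. Let
$\alpha\mapsto(\alpha',\alpha'')$ be G\"odel's enumeration of the pairs of
ordinals. It satisfies $\alpha',\alpha''\le\alpha$, and it maps every
infinite cardinal $\lambda$ onto $\lambda\times\lambda$. Choose by recursion
countable models $N_\alpha$, $\alpha<\kappa$, such that, with
$$
T_\alpha=\kappa\cap\bigcup_{\beta<\alpha}N_\beta,
$$
we have $\alpha,T_\alpha\in N_\alpha$ and
$N_{\alpha'}\cup N_{\alpha''}\sbs N_{\alpha+1}$. The sets $T_\alpha$ are
admissible, and $T_\kappa=\kappa$. Hence $X$ is the limit of the continuous
sequence $\{X_{T_\alpha}:1\le\alpha<\kappa\}$.

Let $1\le\alpha<\kappa$. If $\alpha$ is countable, put $M=N_0$. Otherwise
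put $M=\bigcup_{\beta<|\alpha|}N_\beta$, which is a model because the union
is directed. In both cases the cardinal $\lambda=|M|$ satisfies
$\lambda\sbs M$ and $|T_\alpha|\le\lambda$, and
$M\cap\kappa\sbs T_\alpha$. By Proposition~\ref{step}, the map
$X_{T_{\alpha+1}}\to X_{T_\alpha}$ is a partial product with fiber $Q$.

The space $X_{T_1}$ is metrizable, so it has a binary subbase \cite{SS}. We
extend this subbase along the sequence, using Proposition~\ref{partial} at
successor steps and Proposition~\ref{limit} at limit steps. The result is a
binary subbase of $X$. \qed

\end{document}
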